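\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
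\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\cone}{cone}

\begin{document}

\title[Seshadri constants on Bridgeland moduli spaces]{Seshadri constants on Bridgeland moduli spaces over K3 and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Ein, K\"uchle, and Lazarsfeld for the hyperk\"ahler manifolds given by moduli of stable objects over K3 and abelian surfaces: every nef and big line bundle has Seshadri constant at least $1$ at a very general point. The bound is attained in every even dimension. As an application, the conjecture holds for all projective manifolds of $\mathrm{K3}^{[n]}$-type of Picard rank at least $4$.
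\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a complex projective manifold, and let $L$ be a nef line bundle on $X$. The local positivity of $L$ at a point $x$ is measured by the Seshadri constant
$$\varepsilon(L,x):=\inf_{C\ni x}\frac{L.C}{\mult_xC},$$
where $C$ runs over the integral curves through $x$. Miranda's examples show that this number can be arbitrarily small, even for ample $L$. Ein, K\"uchle, and Lazarsfeld \cite{EKL95} conjectured that this happens only at special points: if $L$ is nef and big, then
\begin{equation}\label{eq-EKL}
\varepsilon(L,x)\geq 1\quad\text{for very general }x\in X
\end{equation}
(see \cite[Conjecture 5.2.4]{Laz04}). They proved the lower bound $1/\dim X$. For ample $L$, Nakamaye \cite{Nak05} obtained a slightly better bound of the same order, and (\ref{eq-EKL}) is known on surfaces by Ein and Lazarsfeld \cite{EL93} and on abelian varieties by Nakamaye \cite{Nak96}.

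When $X$ is a hyperk\"ahler manifold, one may try to deduce (\ref{eq-EKL}) from the base point freeness of $|L|$. Freeness is known for the general member of many polarized families (see Varesco \cite{Var23} and Pilastro \cite{Pil26}). However, $|L|$ can have a fixed divisor (see Rie\ss\ \cite{Rie18}), and it can be very small. On a generalized Kummer variety of dimension $2n$, a nef line bundle of Beauville--Bogomolov square $2$ has only $n+1$ independent sections.

In this article, we prove (\ref{eq-EKL}) for every nef and big line bundle on $X$ in the following two cases (see Theorem~\ref{thm-main}). In the first, $X$ is a moduli space of stable objects over a possibly twisted K3 surface. In the second, $X$ is the Albanese fiber of such a moduli space over an abelian surface. The Mukai vector is primitive and the stability condition is generic. There is no assumption on the surface, on the dimension, or on the square and divisibility of $L$. In particular, the theorem covers all Hilbert schemes of points on projective K3 surfaces and all projective generalized Kummer varieties.

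As an application, we obtain (\ref{eq-EKL}) for all projective manifolds of $\mathrm{K3}^{[n]}$-type of Picard rank at least $4$, and for the very general member of every component of the polarized moduli spaces of $\mathrm{K3}^{[n]}$-type and of generalized Kummer type (see Corollary~\ref{cor-deformation}). We do not treat the remaining members of these deformation types.

Let us describe the proof. By the work of Bayer and Macr\`i \cite{BM14a,BM14b} and of Minamide, Yanagida, and Yoshioka \cite{MYY18,Yos16}, $L$ is the determinant line bundle of a second Mukai vector $w$. An object $E\in X$ defines a theta locus $\Theta_E=\{F:\Hom(F,E)\neq0\}$ in the moduli space for $w$. Such loci were studied in connection with strange duality in \cite{MO13,BMOY17}. We determine the local structure of $\Theta_E$ in codimension $1$ by using Mukai's symplectic form \cite{Muk84} and filtrations in families, in the spirit of \cite{BM14b}. Suppose that $L.C<\mult_xC$. Then $\Theta_E$ is constant along $C$. By composing maps $F\to E$ with extensions between two points of $\Theta_E$, we show that a natural line bundle on $\Theta_E$ is constant along $C$ as well. This contradicts Mumford's theorem on zero-cycles \cite{Mum68}. The compositions are analogous to the Szeg\H{o} kernel of a curve \cite{Fay73}, and they take the place of the translations in Nakamaye's proof for abelian varieties.

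\subsection*{Outline of the article}
Section~\ref{sec-review} collects the facts on Bridgeland moduli spaces that we need and fixes a stability condition adapted to $L$. Section~\ref{sec-theta} describes the theta divisor. The main theorem is proved in Section~\ref{sec-curves}. Section~\ref{sec-applications} contains the application and an example of equality.

\section{Bridgeland moduli spaces}\label{sec-review}

Throughout, $S$ is either a projective K3 surface over $\CC$ with a Brauer class $\alpha$, or an abelian surface with $\alpha=1$. Objects are taken in $\Db(S,\alpha)$. The algebraic Mukai lattice $\Lambda$ is even of signature $(2,\rho(S))$, and $\chi(F,E)=-(v(F),v(E))$. The \emph{stable factors} of an object are the Jordan--H\"older factors of its Harder--Narasimhan factors. A stable object $G$ of class $u$ has $\dim\Ext^1(G,G)=u^2+2$, so $u^2\geq-2$.

\subsection{Stability conditions and nef classes}
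For $p,q\in\Lambda_\RR$, put
$$Z_{p,q}(\cdot):=-(p,\cdot)+\sqrt{-1}\,(q,\cdot).$$
Consider the pairs $(p,q)$ that span a positive definite plane which, in the K3 case, is not orthogonal to any class of square $-2$ in $\Lambda$. The central charge makes the distinguished component $\Stab^\dag$ of the space of stability conditions a covering of one of the two connected components of this set (see \cite{Bri08,HMS08}).

\begin{theorem}[\cite{BM14a}, {\cite[Theorem 1.2 and Section 2]{BM14b}} for K3 surfaces; \cite{MYY18,Yos16} for abelian surfaces]\label{thm-known}
Let $v\in\Lambda$ be primitive with $v^2\geq0$, and let $\mathtt{C}\subset\Stab^\dag$ be a chamber for $v$.
\begin{enumerate}
\item[(a)] The moduli space $M=M_{\mathtt{C}}(v)$ is a smooth irreducible projective symplectic variety of dimension $v^2+2$, with a twisted universal family $\cE$.
\item[(b)] In the K3 case, assume $v^2\geq2$ and put $X:=M$. In the abelian case, assume $v^2\geq6$ and let $X$ be a fiber of the Albanese map of $M$. Then $X$ is hyperk\"ahler, and the Mukai morphism $\theta:v^\perp\to\NS(M)$ induces an isometry $v^\perp\cong\NS(X)$.
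\item[(c)] In the situation of \textup{(b)}, if $q\in v^\perp_\RR$ and $\theta(q)$ is ample on $X$, then $\mathtt{C}$ contains a stability condition with central charge $Z_{p,q}$, for some $p$, in which the objects of $M$ have phase $1$.
\end{enumerate}
\end{theorem}

Our sign convention is that, for a smooth projective curve $T\to M$ and an object $F$ of class $w\in v^\perp$,
\begin{equation}\label{eq-degree}
\theta(w).T=-\deg Rp_{T*}R\mathcal{H}om(F,\cE|_{T\times S}).
\end{equation}

\subsection{The two-form of a family}
Let $B$ be a smooth variety, and let $\cK$ be a perfect complex on $B\times S$ with Kodaira--Spencer map $\kappa$. Define
$$\omega_\cK(\xi,\xi'):=\operatorname{tr}\bigl(\kappa(\xi)\circ\kappa(\xi')\bigr)\in H^2(\OO_S)\cong\CC.$$
Up to a nonzero constant, this is the component of $\ch_2(\cK)$ in $H^0(\Omega^2_B)\otimes H^2(\OO_S)$ (see \cite[Chapter 10]{HL10} and \cite{KM09}). In the twisted case, one first tensors $\cK$ with a fixed $\alpha^{-1}$-twisted vector bundle and divides by its rank. Thus $\omega_\cK$ is additive in exact triangles. For a family of stable objects, it is the pullback of the symplectic form on the moduli space.

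\begin{lemma}\label{lem-rank}
Fix a stability condition in $\Stab^\dag$. After replacing $B$ by a smooth variety that is dominant and generically finite over it, $\cK$ is an iterated extension of families whose fibers are the stable factors of the fibers of $\cK$. If these factors have classes $u_1,\dots,u_k$, then
$$\rk\omega_\cK\leq\sum_i(u_i^2+2).$$
\end{lemma}
\begin{proof}
The stable objects are parameterized by countably many varieties. Hence so are their iterated extensions with nonincreasing phases, and the isomorphisms of such extensions with fibers of $\cK$. Since $\CC$ is uncountable, one of the latter varieties dominates $B$, and we take a multisection. The form $\omega_\cK$ is now the sum of the forms of the factors. The $i$th of them factors through an $\Ext^1$-space of dimension $u_i^2+2$.
\end{proof}

\subsection{A stability condition adapted to the line bundle}
From now on, $v$, $\mathtt{C}$, $M$, and $X$ are as in Theorem~\ref{thm-known}(b). We fix a primitive class $w\in v^\perp$ such that $L=\theta(w)$ is nef and big on $X$. Put
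$$a:=w^2,\qquad b:=v^2,\qquad r(u):=(w,u),\qquad d(u):=-(v,u).$$
The integers $a$ and $b$ are positive and even, and $\langle v,w\rangle^\perp$ is negative definite.

\begin{lemma}\label{lem-sigma}
Let $\eta\in\langle v,w\rangle^\perp_\RR$ be sufficiently small and very general. Then there is a $\sigma\in\Stab^\dag$ with central charge $Z=Z_{v+\eta,w}$ such that the following hold.
\begin{enumerate}
\item[(a)] Every object of $M$ is $\sigma$-semistable of phase $1$.
\item[(b)] The stability condition $\sigma$ is generic for every class $u$ with $r(u)\neq0$.
\item[(c)] If $u^2\geq-2$, $0\leq\Re Z(u)\leq b$, and $0\leq r(u)\leq a$, then $d(u)\geq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\eta$ is very general, $Z$ is injective on $\Lambda$. If $r(u)\neq0$ and $Z(u')\in\RR Z(u)$, then $Z$ kills $r(u)u'-r(u')u$, so $u'\in\QQ u$. This gives (b).

There are only finitely many classes $u$ such that $u^2\geq-2$ and $|Z'(u)|\leq a+b$ for some $Z'$ in a small compact neighborhood of $Z_{v,w}$. Call this set $\Xi$. We may assume that $|(\eta,u)|<1$ for $u\in\Xi$. In (c) we then have $d(u)\geq(\eta,u)>-1$.

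For (a), choose $q\in v^\perp_\RR$ close to $w$ such that $\theta(q)$ is ample on $X$ and $q^\perp\cap\Lambda=\ZZ v$. Start from the stability condition with central charge $Z_{p,q}$ given by Theorem~\ref{thm-known}(c). First move $p$ linearly to $v+\eta$, and then move $q$ linearly to $w$. The classes $p$ with $(p,v)>0$ that span a positive definite plane with $q$ form a convex set, and no class of square $-2$ is orthogonal to $q$. The second segment stays close to $Z$. So the whole path lifts to $\Stab^\dag$. Let $\sigma$ be its endpoint.

Suppose that, before the endpoint, a semistable object of class $v$ has a stable factor of class $u$. On the first segment, this gives $(q,u)=0$. On the second segment, $u\in\Xi$ is orthogonal to $(1-t)q+tw$ for some $t<1$. As $q$ is close to $w$, the integer $(w,u)$ vanishes, and again $(q,u)=0$. In both cases $u=v$. So the objects of $M$ remain stable up to the endpoint, and they are $\sigma$-semistable.
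\end{proof}

\begin{definition}
An isotropic class $e\in\Lambda$ is a \emph{Hilbert--Chow class} if $(v,e)=1$ and $(w,e)=0$. An isotropic class $f\in\Lambda$ is a \emph{fiber class} if $(v,f)=0$ and $(w,f)=1$.
\end{definition}

Two distinct fiber classes $f$ and $f'$ satisfy $(f,f')\geq1$. The Hodge index inequality in $v^\perp$ gives $2a(f,f')\leq4$. Hence $a=2$ and $f'=w-f$.

\begin{notation}\label{not-sigma}
We fix $\eta$ and $\sigma$ as in Lemma~\ref{lem-sigma}. If fiber classes exist, we fix one of them, $f$, and choose the sign of $\eta$ so that $(\eta,f)>0$. Then $\Re Z(f)<0$. Stability and phases now refer to $\sigma$. We put $N:=M_\sigma(w)$. It has dimension $a+2\geq4$, and its objects have phase $\frac12$.
\end{notation}

For $F\in N$ and $E\in M$, the phases and Serre duality give $\Ext^i(F,E)=0$ for $i\neq0,1$. Moreover, $\chi(F,E)=0$.

\section{The theta divisor}\label{sec-theta}

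In this section we \emph{assume} that there is no Hilbert--Chow class.

\subsection{Preliminary computation in the Mukai lattice}
Put $\delta(u):=u^2+2-r(u)-d(u)$.

\begin{lemma}\label{lem-lattice}
Let $u\in\Lambda$ satisfy $0\leq r(u)\leq a$ and $0\leq d(u)\leq b$. Then $\delta(u)\leq2$. If $\delta(u)=2$, then $u\in\{0,w,-v,w-v\}$. If $\delta(u)=1$, then $f$ exists and
$$u\in\{f,\ w-f,\ f-v,\ w-f-v\}.$$
\end{lemma}
\begin{proof}
Write $r=r(u)$ and $d=d(u)$, and let $u_0$ be the projection of $u$ to $\langle v,w\rangle^\perp_\QQ$. Then
$$\delta(u)=2-\frac{r(a-r)}{a}-\frac{d(b-d)}{b}+u_0^2.$$
The first two assertions follow. Suppose that $\delta(u)=1$, so that $r+d$ is odd. Each fraction is either $0$ or at least $\frac12$. If both were nonzero, we would have $a=b=2$ and $r=d=1$, which contradicts the parity. There remain two cases: $r\in\{1,a-1\}$ and $d\in\{0,b\}$, or $r\in\{0,a\}$ and $d\in\{1,b-1\}$. In the first case, one of $u$, $w-u$, $u+v$, $w-v-u$ has $(r,d)=(1,0)$ and $\delta=1$. It is therefore a fiber class, and so it is $f$ or $w-f$. In the second case, we obtain a Hilbert--Chow class in the same way.
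\end{proof}

\begin{corollary}\label{cor-stable}
A general object of $M$ is $\sigma$-stable.
\end{corollary}
\begin{proof}
Apply Lemma~\ref{lem-rank} to the universal family on a generically finite cover of $M$. Write the classes of the factors as $-u_i$. Then $r(u_i)=0$ and $d(u_i)\geq0$ by Lemma~\ref{lem-sigma}, and $\sum d(u_i)=b$. The form has rank $b+2$, so $\sum\delta(u_i)\geq2$. By Lemma~\ref{lem-lattice}, some $u_i$ equals $-v$. Its central charge leaves no room for other factors.
\end{proof}

\subsection{The local structure}
\begin{proposition}\label{prop-simple}
\begin{enumerate}
\item[(a)] We have $\RHom(F,E)=0$ for general $(F,E)\in N\times M$.
\item[(b)] Let $W\subset N\times M$ be a prime divisor dominating both factors. Let $B\to W$ be dominant and generically finite, and let $\varphi:\cF\to\cE$ be a family of nonzero morphisms over $B$. Then a general fiber $K$ of $\cK:=\cone(\varphi)[-1]$ satisfies $\dim\Ext^1(K,K)=a+b+2$.
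\end{enumerate}
\end{proposition}
\begin{proof}
\emph{Step 1.} Let $W$ be either a divisor as in (b) or the whole product, and let $B$ and $\varphi$ be as above. We may assume that $B$ is smooth, that $B\to N\times M$ has injective differential, and that Lemma~\ref{lem-rank} applies without further base change. Since $\omega_\cK=\omega_\cF-\omega_\cE$, the rank of $\omega_\cK$ is $a+b+2$ in the first case and $a+b+4$ in the second.

By Corollary~\ref{cor-stable}, $E$ is stable at a general point of $B$. The triangle $E[-1]\to K\to F$ shows that the phases of $K$ lie in $[0,\frac12]$. Suppose that there is a nonzero map $K\to E'[-1]$ with $E'$ stable of phase $1$. As $\Hom(F,E'[-1])=0$, its restriction to $E[-1]$ is nonzero, and hence is an isomorphism. The triangle then splits, contrary to $\varphi\neq0$. So the phase $0$ does not occur.

The classes $u_i$ of the stable factors of $K$ therefore satisfy $r(u_i)\geq1$, and $d(u_i)\geq0$ by Lemma~\ref{lem-sigma}(c). We have $\sum r(u_i)=a$ and $\sum d(u_i)=b$, so Lemma~\ref{lem-rank} gives $\sum\delta(u_i)\geq2$.

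Assume that $K$ is not stable. Then $0<r(u_i)<a$ for all $i$, and Lemma~\ref{lem-lattice} shows that at least two factors have $\delta=1$. The class $f$ cannot occur, because $\Re Z(f)<0$. At most one factor has $d=b$. So one of our two factors has class $w-f$. As $r(w-f)=a-1$, there is exactly one other factor, and its class is $f-v$.

Now $(w-v)^2+2=a+b+2$, while $(w-f)^2+2=a$ and $(f-v)^2+2=b+2$. Whether $K$ is stable or not, we get $\rk\omega_\cK\leq a+b+2$. This proves (a). Since $K$ lies in the heart, (b) amounts to $\Hom(K,K)=\CC$. This is clear if $K$ is stable.

\emph{Step 2.} In the remaining case there is an exact sequence $0\to F_1\to K\to K_1\to0$ in the heart, where $F_1$ and $K_1$ are stable of classes $w-f$ and $f-v$, and $F_1$ has the larger phase. Let $P$ be the cone of $F_1\to F$. We have families of triangles
$$F_1\to F\to P,\qquad K_1\to P\to E.$$
So $P$ lies in the heart, and it is a quotient of $F$ of class $f$. If $P$ were not stable, then $r(f)=1$ would force it to have a stable subobject of phase $1$. This subobject would map isomorphically to $E$. Then $K_1$ would be a quotient of $P$, and hence of $F$, which the phases forbid. Thus $P\in M_\sigma(f)$.

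Let $W'\subset M_\sigma(f)\times M$ be the locus where $\Hom(P,E)\neq0$. If $E$ is stable and $P\to E$ is nonzero, then, as in Step 1, its shifted cone has phases in $(0,1)$. That object has $r=1$, so it is stable. The two-form of a family of such objects has rank at most $b+2$, whereas the product has dimension $b+4$. Therefore $W'$ is a proper closed subset, and $\RHom(P,E)=0$ outside it.

The form $\omega_\cF=\omega_{\cF_1}+\omega_\cP$ has rank $a+2$, and its kernel is the kernel of the differential of $B\to N$. It follows that $B\to M_\sigma(w-f)\times M_\sigma(f)$ is dominant, and that
$$B\longrightarrow M_\sigma(w-f)\times W'$$
is generically finite. Since $\dim B=a+b+3$, the image of the last map is dense in an irreducible component of the target. As $B$ dominates $M$, it also dominates $M_\sigma(w-f)\times M$.

Take a general point of $B$ and an independent general $E'\in M$. Then $\RHom(F,E')=0$ by (a), and $\RHom(P,E')=0$. Hence $\RHom(F_1,E')=0$. So this vanishing holds on a dense open subset of $M_\sigma(w-f)\times M$. By the previous paragraph, $\RHom(F_1,E)=0$ at a general point of $B$.

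Serre duality now gives $\RHom(P,F_1)\cong\RHom(K_1,F_1)$. Thus $\Hom(K_1,F_1)=0$, since $P$ has larger phase than $F_1$. Also, the extension class of $K$ is nonzero, because it is the image of the extension class of $F$. Together with $\Hom(F_1,K_1)=0$, this gives $\Hom(K,K)=\CC$.
\end{proof}

\begin{notation}
Let $Y\to N$ be a Brauer--Severi variety over which there is a universal family $\cF$. On $Y\times M$, the complex $\cR:=Rp_*R\mathcal{H}om(\cF,\cE)$ is represented by a map $V_0\to V_1$ of twisted vector bundles of equal rank. The twist is pulled back from $M$. Let $\cG$ be the cokernel. The determinant defines a divisor $\Theta\subset Y\times M$ by Proposition~\ref{prop-simple}(a). Let $\Delta\subset Y$ be the union of the prime divisors $\Delta'$ with $\Delta'\times M\subset\Theta$. For $t\in M$, we denote the restrictions to $Y\times\{t\}$ by $\cR_t$, $\cG_t$, and $\Theta_t$, and we put
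$$Y_t:=Y\setminus\bigl(\Delta\cup\operatorname{Sing}(\Theta_t)_{\mathrm{red}}\bigr).$$
\end{notation}

\begin{corollary}\label{cor-local}
There is a dense open subset $U\subset M$ such that the following hold for all $t\in U$.
\begin{enumerate}
\item[(a)] The locus $\Theta_t$ is a divisor, and $\{t'\in U:\Theta_{t'}=\Theta_t\}$ is smooth.
\item[(b)] Near any point of $\Theta_t\cap Y_t$, the complex $\cR_t$ is quasi-isomorphic to $z\cdot\mathrm{id}:\OO^h\to\OO^h$. Here $z$ is an equation of $(\Theta_t)_{\mathrm{red}}$, and $h$ is the multiplicity of $\Theta_t$ along the component through the point.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (a) is generic smoothness for the map $t\mapsto\Theta_t$ to the Hilbert scheme of $Y$.

Let $W\subset N\times M$ be a component of the theta divisor that dominates both factors, with local equation $z$. \'Etale locally at a general point of $W$, a minimal model of the complex is $zQ:\OO^h\to\OO^h$ for some matrix $Q$. We claim that $Q$ is invertible there. Otherwise, a section of $\ker Q|_W$ gives a family $\varphi$ as in Proposition~\ref{prop-simple}(b) which is killed by all first derivatives of $zQ$. This means that
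$$\mu:\Ext^1(F,F)\oplus\Ext^1(E,E)\to\Ext^1(F,E),\qquad(\xi,\xi')\mapsto\xi'\varphi-\varphi\xi,$$
is zero. The complex $\RHom(K,K)$ has a three-step filtration whose middle quotient is $\RHom(F,F)\oplus\RHom(E,E)$. In the associated spectral sequence, the only differentials that meet the middle term in degree $1$ are $\mu$ and its Serre dual. So $\dim\Ext^1(K,K)\geq a+b+4$, a contradiction.

After shrinking $U$, we obtain (b) at the generic points of $\Theta_t\cap Y_t$. The sheaf $\cG_t$ is Cohen--Macaulay, since it is the cokernel of an injection of vector bundles of equal rank. It has no embedded points, so on $Y_t$ it is a module over $(\Theta_t)_{\mathrm{red}}$. This variety is smooth in $Y_t$, and hence the module is locally free. This proves (b).
\end{proof}

\subsection{The second Chern character}
For $t\in M$, put
$$\zeta(t):=\ch_2(\cR_t)\in\CH^2(Y\setminus\Delta)_\QQ.$$
We use Mumford's theorem in the following form (see \cite{Mum68} and \cite[Section 10.2]{Voi03}). Consider a family of zero-cycles on a smooth projective surface, parameterized by a smooth projective variety. If every member is rationally equivalent, with $\QQ$-coefficients, to a cycle supported on one fixed curve, then the induced map on holomorphic two-forms is zero.

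\begin{proposition}\label{prop-Mumford}
There is a subset $U'\subset U$, whose complement in $M$ is a countable union of proper closed subsets, such that the fibers of $\zeta|_{U'}$ are countable.
\end{proposition}
\begin{proof}
Choose a smooth projective variety $B$, generically finite over $M$, on which the twist of $\cE$ is trivial. Let $B^0\subset B$ be the locus where $\omega_\cE$ is nondegenerate. We compute $\ch_2(\cR)$ on $Y\times B$ by Grothendieck--Riemann--Roch. For reasons of type, only $H^{2,0}(S)$ and $H^{0,2}(S)$ contribute to its component in $H^{0,2}(Y)\otimes H^{2,0}(B)$. This component is thus a nonzero multiple of $\overline{\omega}_\cF\otimes\omega_\cE$.

Let $\Sigma\subset Y$ be a general complete intersection surface. Restricting $\ch_2(\cR)$ to $\Sigma\times B$ gives a family of zero-cycles on $\Sigma$. By the Lefschetz theorem, $\int_\Sigma\omega_\cF\wedge\overline{\omega}_\cF\neq0$. So this family sends $\omega_\cF|_\Sigma$ to a nonzero multiple of $\omega_\cE$.

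Consider the pairs in $B\times B$ whose zero-cycles agree modulo rational equivalence and cycles on $\Sigma\cap\Delta$. They form a countable union of closed subvarieties. By Mumford's theorem, each of these is isotropic for $p_1^*\omega_\cE-p_2^*\omega_\cE$. Those that meet $B^0\times B^0$ therefore have dimension at most $\dim B$, and their fibers over a general point of $B$ are finite or empty. The proposition follows.
\end{proof}

\section{Curves through a very general point}\label{sec-curves}

\subsection{A rigidity lemma}
Let $C$ be an integral projective curve with normalization $\nu:T\to C$, and let $x\in C$ be a point of multiplicity $m$. Let $C^0$ be an open neighborhood of $x$, and put $T^0:=\nu^{-1}(C^0)$.

\begin{lemma}\label{lem-rigid}
Let $D$ be a smooth projective variety, and let $g$ be a section of a line bundle $\cN$ on $D\times T$. Assume that the restriction of $(\cN,g)$ to $D\times T^0$ is pulled back from $D\times C^0$, that $g_x\neq0$, and that $\cN$ has degree less than $m$ on the curves $\{y\}\times T$. Then $\dv(g_t)=\dv(g_x)$ for all $t$ in a neighborhood of $x$ in $C$.
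\end{lemma}
\begin{proof}
If $g(y,x)=0$, then $g|_{\{y\}\times T}$ has at least $m$ zeros over $x$, so it vanishes identically. Hence, for each prime component $D'$ of $\dv(g_x)$, the section $g$ vanishes on the reduced Cartier divisors $D'\times C^0$ and $D'\times T$. We may divide $g$ by the equation of $D'$, and the hypotheses are preserved. After finitely many steps, $g_x$ has no zeros. Since $D$ is proper, neither has $g_t$ for $t$ near $x$.
\end{proof}

\subsection{The case without a Hilbert--Chow class}
We keep the notation of Section~\ref{sec-theta}.

\begin{lemma}\label{lem-Szego}
Let $E\in U$, let $D^0$ be a connected component of $(\Theta_E)_{\mathrm{red}}\cap Y_E$, and let $F=F_{y_0}$ with $y_0\in D^0$. Then there are a point $y\in D^0$ with $F_y\not\cong F$ and a class $\xi\in\Ext^1(F_y,F)$ such that composition with $\xi$ is an isomorphism
$$\Hom(F,E)\longrightarrow\Ext^1(F_y,E).$$
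\end{lemma}
\begin{proof}
The divisor $\Theta_E$ is pulled back from $N$. So the tangent space of $D^0$ at $y_0$ maps onto a hyperplane $\Pi$ in the symplectic space $\Ext^1(F,F)$. For $\xi_0\in\Ext^1(F,F)$, composition with $\xi_0$ is, up to sign, the derivative of $\cR_E$ in the direction $\xi_0$. By Corollary~\ref{cor-local}(b), it is an isomorphism $\Hom(F,E)\to\Ext^1(F,E)$ whenever $\xi_0\notin\Pi$.

Since $\dim\Pi\geq3$, there is a nonzero $\tau\in\Pi$ with $\tau^\perp\neq\Pi$. Choose $\xi_0\in\tau^\perp\setminus\Pi$. Take the germ of a smooth curve $y(\lambda)$ in $D^0$ with $y(0)=y_0$ and Kodaira--Spencer class $\tau$. A minimal model of $\RHom(F_{y(\lambda)},F)$ has the form
$$\OO\longrightarrow\OO^{a+2}\xrightarrow{\ \lambda\partial\ }\OO,$$
where $\partial(0)$ is, up to sign, the pairing with $\tau$. Thus $\ker\partial$ is a subbundle with fiber $\tau^\perp$ at $0$, and $\xi_0$ extends to a family of classes $\xi_\lambda\in\Ext^1(F_{y(\lambda)},F)$. The spaces $\Ext^1(F_{y(\lambda)},E)$ form a vector bundle. So $y(\lambda)$ and $\xi_\lambda$ have the required property for general $\lambda$.
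\end{proof}

\begin{proposition}\label{prop-curves}
Assume that there is no Hilbert--Chow class. If $x\in U'$, then $\theta(w).C\geq\mult_xC$ for every integral curve $C\subset M$ through $x$.
\end{proposition}
\begin{proof}
Put $s:=\theta(w).C$ and $m:=\mult_xC$, and suppose that $s<m$.

\emph{Step 1: the divisor $\Theta_t$ is constant.} By (\ref{eq-degree}), $\OO(\Theta)$ has degree $s$ on $\{y\}\times T$. Lemma~\ref{lem-rigid}, with $D=Y$, gives $\Theta_t=\Theta_x$ for all $t$ in a neighborhood $C^0\subset C\cap U$ of $x$. So $C^0$ lies in a connected component $J$ of $\{t\in U:\Theta_t=\Theta_x\}$. By Corollary~\ref{cor-local}(a), $J$ is smooth and irreducible.

\emph{Step 2: a degree bound.} Fix a connected component $D^0$ of $(\Theta_x)_{\mathrm{red}}\cap Y_x$, and let $h$ be the multiplicity of $\Theta_x$ along it. By Corollary~\ref{cor-local}(b), the map $V_0\to V_1$ has constant corank $h$ on $D^0\times J$. Its kernel and its cokernel $\cB$ are therefore twisted vector bundles of rank $h$, and they commute with base change.

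The twist is trivial over $T$. For $y\in D^0$, consider $V_0\to V_1$ on $\{y\}\times T$. Let $A_y$ be its kernel, and let $B_y$ be its cokernel modulo torsion. Both have rank $h$, and
$$\deg B_y-\deg A_y\leq\deg V_1-\deg V_0=s.$$
Let $\cB_T$ be the cokernel on $D^0\times T$ modulo torsion. It is locally free outside codimension $2$, and hence on $D^1\times T$ for some dense open $D^1\subset D^0$. For $y\in D^1$ it restricts to $B_y$, so $\deg B_y$ is constant on $D^1$. Fix $y_0\in D^1$, and put $F:=F_{y_0}$. Then
\begin{equation}\label{eq-bound}
\deg B_y-\deg A_{y_0}\leq s\qquad\text{for all }y\in D^1.
\end{equation}

\emph{Step 3: the line bundle $\det\cB_t$ is constant.} Let $A$ be the bundle on $J$ with fibers $\Hom(F,E_t)$. Let $\cV$ be the relative Ext-sheaf $\mathcal{E}xt^1_p(\cF,F)$ on $Y$. Where $F_y\not\cong F$, it is locally free with fiber $\Ext^1(F_y,F)$. Take $y$ and $\xi$ from Lemma~\ref{lem-Szego}, applied to $E=E_x$. For a sufficiently ample $\OO_Y(1)$, the class $\xi$ is the value at $y$ of a global section of $\cV(1)$. Composition with this section gives maps
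$$A\to\cB(1)\ \text{ on }D^0\times J,\qquad A_{y_0}\to\cB_T(1)\ \text{ on }D^1\times T,$$
which agree on $D^1\times T^0$. Their determinants $g$ and $g_T$ are sections of untwisted line bundles, and $g_x\neq0$ by the choice of $\xi$.

Let $D$ be a smooth projective compactification of $D^0$. Since $D\times J$ is smooth, the closure of $\dv(g)$ is a Cartier divisor. So $g$ extends to a section of a line bundle on $D\times J$. We restrict this pair to $D\times C^0$, pull it back to $D\times T^0$, and glue it to $g_T$. The result is defined on
$$(D\times T^0)\cup(D^1\times T),$$
whose complement in the smooth variety $D\times T$ has codimension at least $2$. It therefore extends to a line bundle with a section on $D\times T$. By (\ref{eq-bound}), its degree along $T$ is at most $s<m$. Lemma~\ref{lem-rigid} gives $\dv(g_t)=\dv(g_x)$ for $t\in C$ near $x$. In particular,
$$\det\cB_t\cong\det\cB_x\quad\text{on }D^0.$$

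\emph{Step 4: conclusion.} After shrinking $C^0$, Step 3 applies to all $t\in C^0$ and to each of the finitely many components $i:D^0\hookrightarrow Y_x$. Grothendieck--Riemann--Roch gives
$$\ch_2(i_*\cB_t)=i_*\Bigl(c_1(\cB_t)-\frac h2\,c_1(N_{D^0/Y_x})\Bigr).$$
So $\zeta(t)-\zeta(x)$ restricts to zero on $Y_x$. The complement of $Y_x$ in $Y\setminus\Delta$ has codimension at least $2$. Hence $\zeta(t)-\zeta(x)$ is a rational combination of the finitely many components of codimension $2$ of that complement. Thus $\zeta$ takes only countably many values on $C^0$. But $C^0\cap U'$ is uncountable, because $x\in U'$. This contradicts Proposition~\ref{prop-Mumford}.
\end{proof}

\subsection{The case with a Hilbert--Chow class}
For a divisor $H$ on a surface, let $\widetilde H$ be the induced divisor on a Hilbert scheme of points, pulled back from the symmetric product.

\begin{lemma}\label{lem-HC}
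Assume that there is a Hilbert--Chow class $e$. Then there are a K3 or abelian surface $S'$, a nef and big divisor $H$ on $S'$, and a birational map $X\dashrightarrow X'$ that takes $L$ to $\widetilde H$. Here $X'$ is a Hilbert scheme $S'^{[l]}$ in the K3 case, and the generalized Kummer variety in $S'^{[l]}$ in the abelian case.
\end{lemma}
\begin{proof}
Let $S'$ be the moduli space for $e$ and a generic stability condition. It is a fine moduli space, since $(v,e)=1$. The associated Fourier--Mukai transform identifies the distinguished components for $(S,\alpha)$ and $S'$ (see \cite[Section 7]{BM14a} and \cite{MYY18}). After tensoring with a line bundle, it takes $e$ to $(0,0,1)$ and $v$ to the class of a shifted ideal sheaf $I[1]$ of $l$ points. It then takes $w$ to $(0,H,0)$, with $H$ in the positive cone. Composing with spherical twists along $(-2)$-curves, we may assume that $H$ is nef. The Gieseker chamber gives the manifold $X'$, and there $\theta(w)$ is the nef class $\widetilde H$ (see \cite[Theorem 4.13]{Liu18}).

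In the K3 case, the moduli spaces of any two chambers are birational. Under this identification their Mukai morphisms differ by an element of the group generated by the exceptional reflections, for which the movable cone is a fundamental domain (see \cite[Theorems 1.1, 1.2, and 10.2]{BM14b}). As $\theta(w)$ is nef for both chambers, the two classes correspond.

In the abelian case, the chambers correspond to the chambers of the positive cone of $v^\perp$. Its walls are the hyperplanes $v_1^\perp$, where $v=v_1+v_2$, $v_i^2\geq0$, and $(v_1,v_2)>0$ (see \cite{Yos16}). Suppose that such a wall contains $w$. Then $e$, $v_1$, and $v_2$ lie in the closed positive cone of the hyperbolic lattice $w^\perp$. Since $(e,v_1)+(e,v_2)=1$, one $v_i$ is a multiple of $e$. So $e^\perp$ is the only wall through $w$. The two adjacent chambers are the Gieseker chamber and its derived dual. The derived dual identifies their moduli spaces and their classes on the wall (see \cite[Lemma 3.5]{Liu18}).
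\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{thm-main}
Let $v$ be a primitive Mukai vector, and let $M$ be the moduli space of stable objects of class $v$ for a $v$-generic stability condition in $\Stab^\dag$. Let $X$ be one of the following:
\begin{enumerate}
\item[(a)] the manifold $M$, where $(S,\alpha)$ is a twisted K3 surface and $v^2\geq2$;
\item[(b)] an Albanese fiber of $M$, where $S$ is an abelian surface and $v^2\geq6$.
\end{enumerate}
Then every nef and big line bundle $L$ on $X$ satisfies $\varepsilon(L,x)\geq1$ at a very general point $x\in X$.
\end{theorem}
\begin{proof}
By homogeneity, we may assume that $L=\theta(w)$ with $w$ primitive. The inequality $\varepsilon(L,x)\geq1$ says that $L$ minus the exceptional divisor is nef on the blowup at $x$. Nefness on one fiber of a projective family implies nefness on a very general fiber (see \cite[Proposition 1.4.14]{Laz04}). So it suffices to find one point $x$ where the inequality holds.

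Suppose that there is no Hilbert--Chow class. Then Proposition~\ref{prop-curves} gives such a point in case (a). In case (b), the group $S\times\operatorname{Pic}^0(S)$ acts on $M$, preserves the numerical class $\theta(w)$, and permutes the Albanese fibers transitively. So we can move a point of $U'$ into $X$.

Suppose that there is a Hilbert--Chow class, and apply Lemma~\ref{lem-HC}. The birational map is an isomorphism in codimension $1$, and both $L$ and $\widetilde H$ are nef. By the negativity lemma, they have the same pullback to a common resolution. We may therefore assume that $(X,L)=(X',\widetilde H)$. A very general $x$ consists of distinct points $p_1,\dots,p_l$, each of which is very general in $S'$.

We have $\varepsilon(H,p_j)\geq1$. For abelian $S'$ this is \cite{Nak96}. On a K3 surface, either $|H|$ is base point free, or $H=R+kF$ with $k\geq2$, where $|F|$ is an elliptic pencil and $R$ is a section (see \cite{SD74}). In the first case, intersect a curve through $p_j$ with a general member of $|H|$ through $p_j$. In the second, intersect it with the fiber through $p_j$, which is itself smooth of degree $1$.

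Let $C\subset X'$ be an integral curve through $x$, with normalization $T$. Let $\Gamma$ be the pushforward to $S'$ of the universal subscheme over $T$, so that $\widetilde H.C=H.\Gamma$. Some $p_j$ is not in the support of a general point of $C$. Each branch of $C$ at $x$ then gives a nonconstant arc through $p_j$, whose order is at least the multiplicity of that branch. Hence
$$\widetilde H.C=H.\Gamma\geq\mult_{p_j}\Gamma\geq\mult_xC.$$
This completes the proof.
\end{proof}

\section{Deformations and an example}\label{sec-applications}

\begin{corollary}\label{cor-deformation}
The inequality \textup{(\ref{eq-EKL})} holds in the following cases.
\begin{enumerate}
\item[(a)] The manifold $X$ is projective of $\mathrm{K3}^{[n]}$-type with $n\geq2$ and Picard rank at least $4$, and $L$ is nef and big.
\item[(b)] The pair $(X,L)$ is a very general point of any component of a moduli space of polarized manifolds of $\mathrm{K3}^{[n]}$-type or of generalized Kummer type.
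\end{enumerate}
\end{corollary}
\begin{proof}
A manifold as in (a) is isomorphic to a moduli space as in Theorem~\ref{thm-main}(a), by Prieto-Monta\~nez \cite{Pri24}. By Mongardi and Pacienza \cite{MP23}, every component in (b) contains a manifold birational to a Hilbert scheme of points on a K3 surface or to a generalized Kummer variety. All such hyperk\"ahler birational models arise from chambers in $\Stab^\dag$ (see \cite[Theorem 1.2]{BM14b} and \cite{Yos16}). So Theorem~\ref{thm-main} applies to one member of the component. We conclude by nefness in families, as before.
\end{proof}

\begin{example}
Let $S$ be an elliptic K3 surface with a section $R$ and fiber class $F$. Then $H=R+2F$ is nef and big, and so is $\widetilde H$ on $S^{[n]}$. Take a general point $x=\{p_1,\dots,p_n\}$, and move $p_1$ along its fiber while the other points stay fixed. This gives a smooth curve through $x$ of degree $H.F=1$. Therefore $\varepsilon(\widetilde H,x)=1$ for very general $x$, and the constant in Theorem~\ref{thm-main}(a) cannot be improved for any $n$.
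\end{example}

\end{document}
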